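\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ib}{\bar{\imath}}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}

\title{A short construction of Bratteli diagrams\\ for $\Z^{2}$-dimension groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giordano, Putnam and Skau showed that a simple dimension group with two
extremal states, and two elements dual to them, has a Bratteli diagram whose
incidence matrices satisfy certain precise estimates. We give a short proof
of their theorem. The diagram is built directly from the states, by rounding
them to integer-valued homomorphisms on finitely generated subgroups. Each
level requires only that one integer be chosen large enough. We also give a
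short proof of the converse.
\end{abstract}

\section{Introduction and statements of the results}

Dimension groups go back to Elliott's classification of AF-algebras
\cite{Ell}; their general theory can be found in \cite{Eff} and \cite{Good}.
A \emph{dimension group} $(G,G^{+})$ is the inductive limit, as an ordered
abelian group, of a sequence of groups $\Z^{I_{n}}$ with the coordinatewise
order, connected by non-negative integer matrices. Such a sequence is the
same thing as a Bratteli diagram. The limit is always countable and
torsion-free, and $G=G^{+}-G^{+}$.

An element $u$ of $G^{+}$ is an \emph{order unit} if every element of $G$
lies below some positive multiple of $u$, and $G$ is \emph{simple} if all
non-zero elements of $G^{+}$ are order units. Once an order unit $u$ is fixed,
a \emph{state} is a positive homomorphism $\tau:G\rightarrow\R$ with
$\tau(u)=1$. The states form a compact convex set, whose extreme points are
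called \emph{extremal}.

Effros, Handelman and Shen \cite{EHS} characterized dimension groups
intrinsically, but their theorem gives little control over the matrices.
For simple groups with a unique state, Handelman \cite{Han} constructed
diagrams with equal row sums or equal column sums, under suitable hypotheses.
Groups with two extremal states appear in the work of Fack and Mar\'{e}chal
\cite{FM}. Our subject is the following class, studied by Giordano, Putnam
and Skau in \cite{GPS}.

\begin{defn}
\label{intro:def}
A \emph{$\Z^{2}$-dimension group} is a simple dimension group $(G,G^{+})$
having exactly two extremal states $\sigma_{1},\sigma_{2}$, together with
elements $u^{1},u^{2}$ of $G$ such that $\sigma_{i}(u^{k})=\delta_{ik}$ for
$i,k=1,2$.
\end{defn}

We will quote a single result, the classical description of a simple
dimension group by its states (Corollary 4.2 and Theorem 4.4 of \cite{Eff};
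see also Chapter 14 of \cite{Good}).

\begin{thm}
\label{intro:states}
Let $(G,G^{+})$ be a non-cyclic simple dimension group with state space $S$.
A non-zero element $g$ belongs to $G^{+}$ if and only if $\tau(g)>0$ for all
$\tau$ in $S$. The functions $\tau\mapsto\tau(g)$, $g\in G$, are uniformly
dense in the continuous affine real functions on $S$.
\end{thm}

A $\Z^{2}$-dimension group is not cyclic, and its state space is the segment
joining $\sigma_{1}$ to $\sigma_{2}$. So, writing
$\sigma=(\sigma_{1},\sigma_{2}):G\rightarrow\R^{2}$, the theorem says that
\begin{equation}
\label{eq:dense}
G^{+}=\{0\}\cup\sigma^{-1}\bigl((0,\infty)^{2}\bigr)
\quad\text{and}\quad \sigma(G)\text{ is dense in }\R^{2}.
\end{equation}

We next describe the diagrams. For $i=1,2$, we write $\ib=3-i$ for the other
index. By a \emph{block system} we mean positive integers $J_{n}$, matrices
\[
A_{n}=\begin{bmatrix} A_{n}^{1,1} & A_{n}^{1,2}\\
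A_{n}^{2,1} & A_{n}^{2,2}\end{bmatrix}
:\Z^{J_{n}}\oplus\Z^{J_{n}}\longrightarrow\Z^{J_{n+1}}\oplus\Z^{J_{n+1}}
\]
with strictly positive integer entries, and vectors
$u_{n}^{i}=(u_{n}^{i,1},u_{n}^{i,2})$ in $\Z^{J_{n}}\oplus\Z^{J_{n}}$ with
$A_{n}u_{n}^{i}=u_{n+1}^{i}$, for $n\geq1$ and $i=1,2$. Its \emph{limit} is the
dimension group defined by the $A_{n}$, together with the two elements
represented by $u_{n}^{1}$ and $u_{n}^{2}$.

Given real numbers $r_{n}>1$ and positive integers $K_{n},l_{n},M_{n}$, we
consider three conditions. Each is required for all $n\geq1$, $i=1,2$,
$1\leq j\leq J_{n}$ and $1\leq j',j''\leq J_{n+1}$:
\begin{align}
\frac{u_{n}^{i,i}(j)}{K_{n}},\quad \frac{-l_{n}u_{n}^{i,\ib}(j)}{K_{n}}
 &\in[r_{n}^{-1},r_{n}], \label{eq:U}\\[1ex]
\frac{l_{n}A_{n}^{\ib,i}(j'',j)}{A_{n}^{i,i}(j',j)}
 &\in[r_{n}^{-1},r_{n}], \label{eq:C}\\[1ex]
\frac{1}{M_{n}}\sum_{j=1}^{J_{n}}A_{n}^{i,i}(j',j)
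 &\in[r_{n}^{-1},r_{n}]. \label{eq:R}
\end{align}

The first two are enough to determine the states, by Theorem 1.3 of
\cite{GPS}.

\begin{thm}[Giordano, Putnam and Skau]
\label{intro:suff}
If a block system satisfies \eqref{eq:U} and \eqref{eq:C} with
$r_{n}\rightarrow1$ and $l_{n}\rightarrow\infty$, then its limit is a
$\Z^{2}$-dimension group, with order unit $u^{1}+u^{2}$.
\end{thm}

The main result of \cite{GPS} goes in the other direction.

\begin{thm}[Giordano, Putnam and Skau]
\label{intro:nec}
Let $(G,G^{+})$, with elements $u^{1},u^{2}$, be a $\Z^{2}$-dimension group.
Let positive integers $a_{n}$ and real numbers $r_{n}>1$ be given for
$n\geq1$. Then there are a block system and strictly increasing sequences of
integers $K_{n},l_{n},M_{n}\geq4$ such that
\begin{enumerate}
\item the limit of the system is order isomorphic to $(G,G^{+})$, and the
resulting maps $\eta_{n}:\Z^{J_{n}}\oplus\Z^{J_{n}}\rightarrow G$ satisfy
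$\eta_{n}(u_{n}^{i})=u^{i}$ for $i=1,2$;
\item conditions \eqref{eq:U}, \eqref{eq:C} and \eqref{eq:R} hold;
\item every entry of $A_{n}$ is at least $a_{n}$.
\end{enumerate}
\end{thm}

The choice $r_{n}=1+(n+1)^{-1}$ gives Theorem 1.4 of \cite{GPS} in full;
\eqref{eq:U} is condition 4 there, \eqref{eq:C} and part 3 give condition 5,
and \eqref{eq:R} is condition 6. The motivation in \cite{GPS} is dynamical.
These diagrams are the input for an announced construction of minimal free
$\Z^{2}$-actions on the Cantor set with prescribed first cohomology, in the
spirit of the Bratteli--Vershik model for $\Z$-actions \cite{HPS}.

The proof in \cite{GPS} starts from an arbitrary diagram for $G$. Its maps
into $G$ are split into two parts, which are positive for narrow cones about
$(l,1)$ and $(1,l)$. The Effros--Handelman--Shen Theorem shows that these cones
define two auxiliary dimension groups. The two parts are factored through
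diagrams for those groups, adjusted, and then intertwined with the original
diagram, with error terms followed through each step.

We use neither an initial diagram nor auxiliary orders. On a finitely
generated subgroup $H$ of $G$, we round the functions
$l^{2}\sigma_{i}-l\sigma_{\ib}$ to integer-valued homomorphisms, with an error
independent of $l$. These are the coordinates of a map
$B:H\rightarrow\Z^{J}\oplus\Z^{J}$. Density then provides a positive map
$\eta$ back to $G$ with $\eta B(h)=h$. The connecting matrices are
$A_{n}=B_{n+1}\eta_{n}$, and all the estimates come from letting $l$ tend to
infinity.

Several ingredients are borrowed. The directions $(l,1),(1,l)$ and their dual
functionals are taken from \cite{GPS}. Building a system in which the kernel
of each map to $G$ dies at the next level is the method of Shen \cite{Shen}
and of \cite{EHS}. Neighbouring lattice points are used, in other ways, in
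Proposition 3.2 of \cite{GPS} and in Sections 2 and 3 of \cite{Han}. Writing a
real vector as an average of nearby integer vectors is familiar as randomized
rounding \cite{RT}.

The two remaining sections are independent of each other.

\section{Sufficiency}

This section contains the proof of Theorem \ref{intro:suff}. Let $(G,G^{+})$
be the limit, with canonical maps $\eta_{n}$, and put $u=u^{1}+u^{2}$ and
$u_{n}=u_{n}^{1}+u_{n}^{2}$. The group is simple because the matrices are
strictly positive.

Let $\mathbf{1}^{i}$ be the vector in $\R^{J_{n}}\oplus\R^{J_{n}}$ whose
entries are $1$ in the $i$th summand and $0$ in the other. We write $o(1)$ for
a sequence of vectors tending to zero in the supremum norm. By \eqref{eq:U},
\begin{equation}
\label{eq:unit}
K_{n}^{-1}u_{n}^{i}=\mathbf{1}^{i}+o(1).
\end{equation}
In particular, for large $n$ the entries of $u_{n}$ lie between $K_{n}/2$ and
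$2K_{n}$, so $u$ is an order unit.

Each $x$ in $G$ is represented, for large $n$, by vectors
$x_{n}=(x_{n}^{1},x_{n}^{2})$ with $x_{n+1}=A_{n}x_{n}$, and any two such
sequences eventually agree. Put $c_{n}^{i}(x)=K_{n}^{-1}x_{n}^{i}(1)$.

\begin{lemma}
\label{suff:flat}
For each $x$ in $G$, the sequences $c_{n}^{i}(x)$ are bounded and
\[
K_{n}^{-1}\bigl(x_{n}-c_{n}^{1}(x)u_{n}^{1}-c_{n}^{2}(x)u_{n}^{2}\bigr)=o(1).
\]
\end{lemma}

\begin{proof}
By additivity, we may take $x$ in $G^{+}$. Then there is a constant $C$ with
$0\leq x_{n}\leq Cu_{n}$ for large $n$, so the entries of $K_{n}^{-1}x_{n}$ are
uniformly bounded. Two applications of \eqref{eq:C} show that, within any one
block of $A_{n}$, entries in the same column have ratio at most $r_{n}^{2}$.
Hence $x_{n+1}^{i}(j')\leq r_{n}^{2}x_{n+1}^{i}(j'')$ for all $i,j',j''$ and
large $n$. As $r_{n}\rightarrow1$, we get
$K_{n}^{-1}x_{n}=c_{n}^{1}(x)\mathbf{1}^{1}+c_{n}^{2}(x)\mathbf{1}^{2}+o(1)$.
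Now apply \eqref{eq:unit}.
\end{proof}

Since $G$ is countable, there is a subsequence along which
$\sigma_{i}(x)=\lim c_{n}^{i}(x)$ exists for all $x$ and $i$. The maps
$\sigma_{i}$ are additive and positive, and $\sigma_{i}(u^{k})=\delta_{ik}$ by
\eqref{eq:unit}. So they are distinct states.

Let $\tau$ be any state, and extend $\tau\eta_{n}$ to a positive linear
functional $\tau_{n}$ on $\R^{J_{n}}\oplus\R^{J_{n}}$. As $\tau_{n}(u_{n})=1$,
we have $|\tau_{n}(K_{n}v)|\leq2\|v\|_{\infty}$ for large $n$. Applying
$K_{n}\tau_{n}$ to Lemma \ref{suff:flat} and to \eqref{eq:unit} therefore gives
\[
\tau=\tau(u^{1})\sigma_{1}+\tau(u^{2})\sigma_{2},\qquad
\tau(u^{i})=\lim_{n}\tau_{n}(K_{n}\mathbf{1}^{i})\geq0.
\]
Since $\tau(u^{1})+\tau(u^{2})=1$, the state space is the segment joining
$\sigma_{1}$ to $\sigma_{2}$. This proves Theorem \ref{intro:suff}.

\section{Necessity}

We now prove Theorem \ref{intro:nec}. Finitely generated subgroups of $G$ are
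free, since $G$ is torsion-free. When a basis of such a group has been fixed,
$\|h\|$ denotes the sum of the absolute values of the coordinates of $h$.

The first lemma does the rounding.

\begin{lemma}
\label{nec:round}
Let $H$ be a free abelian group with basis $h_{1},\ldots,h_{d}$, let $J=3^{d}$
and let $t:H\rightarrow\R$ be a homomorphism. There are a homomorphism
$B:H\rightarrow\Z^{J}$ having a left inverse, and strictly positive numbers
$\lambda(1),\ldots,\lambda(J)$ with sum $1$, such that, for all $h$ in $H$,
\[
\max_{j}|B(h)(j)-t(h)|\leq2\|h\|
\quad\text{and}\quad
\sum_{j=1}^{J}\lambda(j)B(h)(j)=t(h).
\]
\end{lemma}

\begin{proof}
Index the coordinates of $\Z^{J}$ by the points $\omega$ of $\{-1,0,1\}^{d}$,
and define $B$ on the basis by
\[
B(h_{p})(\omega)=\lfloor t(h_{p})\rfloor+\omega_{p},\qquad 1\leq p\leq d.
\]
This is within $2$ of $t(h_{p})$, which gives the inequality. If $e_{p}$ is the
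$p$th unit vector in $\{-1,0,1\}^{d}$, then $B(h)(e_{p})-B(h)(0)$ is the $p$th
coordinate of $h$. So $v\mapsto\sum_{p}(v(e_{p})-v(0))h_{p}$ is a left inverse
for $B$.

Let $f_{p}\in[0,1)$ be the fractional part of $t(h_{p})$. The weights
\[
\lambda_{p}(-1)=\lambda_{p}(0)=\frac{1-f_{p}}{3},\qquad
\lambda_{p}(1)=\frac{1+2f_{p}}{3}
\]
form a strictly positive probability distribution on $\{-1,0,1\}$ with mean
$f_{p}$. With $\lambda(\omega)=\prod_{p}\lambda_{p}(\omega_{p})$, the required
equality holds for each $h_{p}$, and hence on $H$.
\end{proof}

The second lemma passes from $\R^{2}$ back to $G$.

\begin{lemma}
\label{nec:lift}
Let $H$ be a subgroup of $G$. Suppose that $B:H\rightarrow\Z^{m}$ and
$\xi:\Z^{m}\rightarrow\R^{2}$ are homomorphisms, that $B$ has a left inverse
and that $\xi B=\sigma|_{H}$. Then there are homomorphisms
$\eta:\Z^{m}\rightarrow G$ with $\eta B(h)=h$ for all $h$ in $H$, and with
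$\sigma\eta$ arbitrarily close to $\xi$ on the standard generators.
\end{lemma}

\begin{proof}
Let $R:\Z^{m}\rightarrow H$ be a left inverse of $B$. For any homomorphism
$\theta:\Z^{m}\rightarrow G$, put $\eta=R+\theta(1-BR)$. Then $\eta B(h)=h$
and, because $\sigma R=\xi BR$,
\[
\sigma\eta-\xi=(\sigma\theta-\xi)(1-BR).
\]
The matrix $1-BR$ is fixed. By the density in \eqref{eq:dense}, we can choose
$\theta$ on the generators to make $\sigma\theta-\xi$ as small as we wish.
\end{proof}

Together, the lemmas produce one level of the diagram. We denote the standard
generators of the $i$th summand of $\Z^{J}\oplus\Z^{J}$ by
$\varepsilon_{j}^{i}$, $1\leq j\leq J$.

\begin{prop}
\label{nec:level}
Let $H$ be a subgroup of $G$ with basis $h_{1},\ldots,h_{d}$ and let $J=3^{d}$.
For every integer $l\geq2$ and real $r>1$, there are homomorphisms
\[
B=(B^{1},B^{2}):H\rightarrow\Z^{J}\oplus\Z^{J},\qquad
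\eta:\Z^{J}\oplus\Z^{J}\rightarrow G
\]
such that, for all $h$ in $H$, $i=1,2$ and $1\leq j\leq J$,
\begin{enumerate}
\item $\eta B(h)=h$;
\item $\bigl|B^{i}(h)(j)-\bigl(l^{2}\sigma_{i}(h)-l\sigma_{\ib}(h)\bigr)\bigr|
\leq2\|h\|$;
\item both coordinates of $\sigma\eta(\varepsilon_{j}^{i})$ are strictly
positive, so that $\eta$ is a positive map, and the numbers
\[
\frac{l\,\sigma_{\ib}\eta(\varepsilon_{j}^{i})}{\sigma_{i}\eta(\varepsilon_{j}^{i})}
\qquad\text{and}\qquad
(l^{2}-1)\sum_{j=1}^{J}\sigma_{i}\eta(\varepsilon_{j}^{i})
\]
lie in the open interval $(r^{-1},r)$.
\end{enumerate}
\end{prop}

\begin{proof}
For $i=1,2$, apply Lemma \ref{nec:round} to
$t^{i}=l^{2}\sigma_{i}-l\sigma_{\ib}$ on $H$, obtaining $B^{i}$ and
$\lambda^{i}$. Then part 2 holds, and $B$ has a left inverse because $B^{1}$
does. Define $\xi:\Z^{J}\oplus\Z^{J}\rightarrow\R^{2}$ by
\[
\xi(\varepsilon_{j}^{1})=\frac{\lambda^{1}(j)}{l^{3}-l}\,(l,1),\qquad
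\xi(\varepsilon_{j}^{2})=\frac{\lambda^{2}(j)}{l^{3}-l}\,(1,l).
\]
For $h$ in $H$, we have
\[
\xi B(h)=\frac{t^{1}(h)\,(l,1)+t^{2}(h)\,(1,l)}{l^{3}-l}=\sigma(h).
\]
With $\xi$ in place of $\sigma\eta$, the coordinates in part 3 are strictly
positive and the displayed numbers are exactly $1$. Part 3 is an open
condition, so Lemma \ref{nec:lift} gives an $\eta$ satisfying parts 1 and 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:nec}]
List the non-zero elements of $G^{+}$ as $y_{1},y_{2},\ldots$ and put
$l_{0}=M_{0}=3$. We will choose subgroups $H_{n}$ and integers $l_{n}$
inductively, with $J_{n},B_{n},\eta_{n}$ given by Proposition \ref{nec:level}
for $H_{n},l_{n},r_{n}$. The subgroup $H_{n}$ is the one generated by
$u^{1},u^{2},y_{n}$ and, if $n>1$, the range of $\eta_{n-1}$. The remaining data
are defined by
\[
A_{n}=B_{n+1}\eta_{n},\qquad u_{n}^{i}=B_{n}(u^{i}),\qquad
K_{n}=l_{n}^{2},\qquad
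M_{n}=\left\lfloor\frac{l_{n+1}^{2}}{l_{n}^{2}-1}\right\rfloor.
\]

Suppose that $n\geq0$ and the first $n$ levels have been chosen. Then $H_{n+1}$
and $J_{n+1}$ are determined; fix a basis of $H_{n+1}$. For each $l\geq2$,
Proposition \ref{nec:level} with $r=r_{n+1}$ gives a candidate for
$(B_{n+1},\eta_{n+1})$ with $l_{n+1}=l$. We examine these candidates as
$l\rightarrow\infty$. The bound in part 2 of the proposition does not depend on
$l$, so for each $h$ in $H_{n+1}$ and all $i,j'$,
\begin{equation}
\label{eq:limit}
l^{-2}B_{n+1}^{i}(h)(j')\longrightarrow\sigma_{i}(h),\qquad
l^{-1}B_{n+1}^{\ib}(u^{i})(j')\longrightarrow-1.
\end{equation}
We use this for three kinds of elements $h$.
\begin{enumerate}
\item Take $h=y_{n+1}$. Both states are strictly positive on it, so
$B_{n+1}(y_{n+1})\geq0$ for large $l$.
\item Take $h=u^{i}$. Both ratios in \eqref{eq:U}, at level $n+1$, tend to $1$.
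\item If $n\geq1$, take $h=\eta_{n}(\varepsilon_{j}^{i})$. Since
$A_{n}^{k,i}(j',j)=B_{n+1}^{k}(h)(j')$, we have
\[
l^{-2}A_{n}^{k,i}(j',j)\longrightarrow\sigma_{k}\eta_{n}(\varepsilon_{j}^{i})>0,
\qquad\text{while}\qquad
l^{-2}M_{n}\longrightarrow(l_{n}^{2}-1)^{-1}.
\]
Thus $M_{n}$ and the entries of $A_{n}$ tend to infinity. Moreover, the
quantities in \eqref{eq:C} and \eqref{eq:R} converge to the two numbers in
part 3 of Proposition \ref{nec:level} for $\eta_{n}$, which lie in the open
interval $(r_{n}^{-1},r_{n})$.
\end{enumerate}
Only finitely many quantities are involved, as $J_{n+1}$ does not depend on
$l$. So we may choose $l_{n+1}>l_{n}$ large enough that
$B_{n+1}(y_{n+1})\geq0$, that \eqref{eq:U} holds at level $n+1$ and, if
$n\geq1$, that $M_{n}>M_{n-1}$, the entries of $A_{n}$ are at least $a_{n}$,
and \eqref{eq:C} and \eqref{eq:R} hold at level $n$. This completes the
induction.

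It remains to identify the limit. As $\eta_{n}B_{n}$ is the identity on
$H_{n}$ for every $n$, we have
\[
\eta_{n}(u_{n}^{i})=u^{i},\qquad
A_{n}u_{n}^{i}=B_{n+1}(u^{i})=u_{n+1}^{i},\qquad
\eta_{n+1}A_{n}=\eta_{n}.
\]
So we have a block system, and the $\eta_{n}$ induce a positive homomorphism
from its limit to $G$. This map is injective, because $\eta_{n}(v)=0$ implies
$A_{n}v=B_{n+1}\eta_{n}(v)=0$. It carries the positive cone onto $G^{+}$,
because $y_{n}=\eta_{n}(B_{n}(y_{n}))$ and $B_{n}(y_{n})\geq0$. Since $G^{+}$
generates $G$, it is an order isomorphism.
\end{proof}

This section used only that $G$ is a countable torsion-free abelian group
satisfying \eqref{eq:dense}, with $\sigma(u^{1})=(1,0)$ and
$\sigma(u^{2})=(0,1)$. It therefore also shows, without the
Effros--Handelman--Shen Theorem, that every such ordered group is a dimension
group (compare Theorem 1.1 of \cite{GPS}).

\begin{thebibliography}{99}

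\bibitem{Eff} E.G. Effros, \textit{Dimensions and $C^{*}$-algebras},
CBMS Regional Conference Series in Mathematics \textbf{46},
American Mathematical Society, Providence, 1981.

\bibitem{EHS} E.G. Effros, D.E. Handelman and C.-L. Shen,
\textit{Dimension groups and their affine representations},
Amer. J. Math. \textbf{102} (1980), 385--407.

\bibitem{Ell} G.A. Elliott, \textit{On the classification of inductive limits
of sequences of semisimple finite-dimensional algebras},
J. Algebra \textbf{38} (1976), 29--44.

\bibitem{FM} T. Fack and O. Mar\'{e}chal, \textit{Sur la classification des
sym\'{e}tries des $C^{*}$-alg\`{e}bres UHF},
Canad. J. Math. \textbf{31} (1979), 496--523.

\bibitem{GPS} T. Giordano, I.F. Putnam and C.F. Skau,
\textit{$\Z^{2}$-dimension groups}, arXiv:2509.26444 (2025).

\bibitem{Good} K.R. Goodearl, \textit{Partially ordered abelian groups with
interpolation}, Mathematical Surveys and Monographs \textbf{20},
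American Mathematical Society, Providence, 1986.

\bibitem{Han} D. Handelman, \textit{Equal column sum and equal row sum
dimension group realizations}, arXiv:1301.2799 (2013). See also
\textit{Realizing dimension groups, good measures, and Toeplitz factors},
Illinois J. Math. \textbf{57} (2013), 1057--1109.

\bibitem{HPS} R.H. Herman, I.F. Putnam and C.F. Skau, \textit{Ordered Bratteli
diagrams, dimension groups and topological dynamics},
Internat. J. Math. \textbf{3} (1992), 827--864.

\bibitem{RT} P. Raghavan and C.D. Thompson, \textit{Randomized rounding: a
technique for provably good algorithms and algorithmic proofs},
Combinatorica \textbf{7} (1987), 365--374.

\bibitem{Shen} C.-L. Shen, \textit{On the classification of the ordered groups
associated with the approximately finite dimensional $C^{*}$-algebras},
Duke Math. J. \textbf{46} (1979), 613--633.

\end{thebibliography}

\end{document}
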